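\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=24mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\vect}{vec}
\newcommand{\dtr}{d_{\mathrm{tr}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Trace distance between matrix product operators]{Trace distance between matrix product operators, up to $1+\varepsilon$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a quantum algorithm that computes the trace norm of any matrix product operator to relative error $\eps$ in quasi-polynomial time. In particular, it approximates the trace distance between two matrix product density operators, however small that distance is. For classical algorithms, even a nearly exponential approximation factor is DQC1-hard.
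\end{abstract}

\maketitle

\section{Main result}\label{s:main}

Let $\|X\|$, $\|X\|_2$ and $\|X\|_1$ be the operator, Hilbert--Schmidt and trace norms of a matrix $X$. The trace distance between density matrices is
\[
\dtr(\rho,\sigma)=\tfrac12\|\rho-\sigma\|_1 .
\]
On diagonal matrices, this is the total variation (TV) distance.

A \emph{matrix product operator} (MPO) on $n\ge2$ sites, with bond dimension $D$, is an operator
\[
X=\sum_{\alpha_1,\ldots,\alpha_{n-1}=1}^{D}
A^1_{\alpha_1}\otimes A^2_{\alpha_1\alpha_2}\otimes\cdots\otimes A^n_{\alpha_{n-1}} .
\]
The local matrices have size at most $q\times q$ and entries in $\mathbb Q(i)$. They form the input, and $N$ denotes its length in bits. Neither $D$ nor $q$ is assumed bounded, and $X$ need not be positive or Hermitian.

Product measures and product states are MPOs with $D=1$. A mixture of $k$ product states is an MPO with $D=k$. The output law of a hidden Markov model with $D$ states is a diagonal MPO.

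\begin{theorem}\label{main}
There is a quantum algorithm that, given an MPO $X$ and $0<\eps<1$, runs in time $(N/\eps)^{O(\log n)}$ and outputs a number $w$ such that, with probability at least $2/3$,
\[
(1-\eps)\|X\|_1\le w\le(1+\eps)\|X\|_1 .
\]
\end{theorem}

Differences, products, adjoints and partial transposes of MPOs are MPOs of polynomial size. Hence:

\begin{corollary}
The following can be computed in quantum time $(N/\eps)^{O(\log n)}$.
\begin{enumerate}
\item The distance $\dtr(\rho,\sigma)$ between two states given as MPOs, to relative error $\eps$. This includes mixtures of arbitrarily many product states.
\item The fidelity $\|\sqrt\rho\sqrt\sigma\|_1=\|A^*B\|_1$ of $\rho=AA^*$ and $\sigma=BB^*$, where $A,B$ are MPOs, to relative error $\eps$.
\item The logarithmic negativity $\log\|\rho^{T_S}\|_1$ of a state given as an MPO, for any set of sites $S$, to additive error $\eps$.
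\item The trace $\frac12(\|X\|_1-\tr X)$ of the negative part of a Hermitian MPO, to additive error $\eps\|X\|_1$.
\end{enumerate}
\end{corollary}

In connection with (4), deciding positivity exactly is NP-hard~\cite{KGE}.

The use of a quantum computer appears to be unavoidable. Recall that DQC1 is the class of promise problems solvable in polynomial time with one clean qubit~\cite{KL}. It is not believed to lie in BPP.

\begin{theorem}\label{hard}
Fix $0<\gamma<1$. Suppose that a classical randomized polynomial-time algorithm approximates $\dtr(\rho,\sigma)$ within a factor $2^{N^{1-\gamma}}$, for all states $\rho,\sigma$ given as MPOs. Then $\mathrm{DQC1}\subseteq\mathrm{BPP}$.
\end{theorem}

We do not know whether the running time in Theorem~\ref{main} can be made polynomial.

\smallskip
Earlier results are as follows. Smirnov~\cite{Sm} determined the TV distance between Bernoulli products up to an absolute constant, and Avital, Kontorovich, Vershynin and Zou~\cite{AKVZ} did so for all product measures. Approximation schemes for products are due to Feng et al.~\cite{FGJW,FLL}. Bhattacharyya, Cormode, Fu and Meel~\cite{BCFM} gave a randomized polynomial-time scheme for mixtures of products and for weighted automata on a common tree. Theorem~\ref{main} is a noncommutative counterpart of their result.

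In the noncommutative case, He, Myrisiotis, Nie and Wan~\cite{HMNW} approximate the distance between two \emph{product} states within a factor $4.73$, classically and in polynomial time. The numerical methods of~\cite{AB,LM} apply to general MPOs but have no comparable worst-case guarantee. Quantum algorithms such as~\cite{WZ} have additive error and cost polynomial in the rank, which here is exponential. We know of no earlier subexponential algorithm with relative error for general MPOs.

From~\cite{BCFM} we take the idea of approximating, on each block of sites, the whole linear space of operators that can occur there. Their tool is dimension reduction in $\ell_1$, which fails for the trace norm~\cite{NPS}. We instead split each operator according to the size of its eigenvalues, and store each piece as a quantum circuit. Merging blocks recursively, with amplification at each merge, was used for matrix product unitaries in~\cite{STC}. The main new ingredient is Proposition~\ref{reset}, which restores the splitting after a merge.

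We prove that proposition in \S\,\ref{s:scales} and turn it into circuits in \S\,\ref{s:circuits}. Cancellations are handled by the choice of basis in \S\,\ref{s:basis}. The two theorems are proved in \S\,\ref{s:proof} and \S\,\ref{s:hard}. The symbol $\lesssim$ hides absolute constants, and $\poly$ denotes an absolute polynomial.

\section{Separating the scales}\label{s:scales}

Let $K,J\ge1$. A \emph{$(K,J)$-layering} of a Hermitian matrix $Z$ is a decomposition $Z=\sum_{|j|\le J}Z_j$ into Hermitian matrices with
\begin{equation}\label{layer}
\|Z_j\|\le K2^{-j},\qquad \tr|Z_j|^{2/3}\le K^{2/3}2^{j/3}.
\end{equation}
A typical layer $Z_j$ has about $2^j$ eigenvalues of size $2^{-j}$. The layers need not commute. From \eqref{layer},
\begin{equation}\label{layer2}
\|Z_j\|_1\le\|Z_j\|^{1/3}\tr|Z_j|^{2/3}\le K,\qquad \|Z_j\|_2\le K2^{-j/2}.
\end{equation}
We shall use Rotfel'd's inequality~\cite{Ro}:
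\begin{equation}\label{rot}
\tr|A+B|^{2/3}\le\tr|A|^{2/3}+\tr|B|^{2/3}.
\end{equation}

\begin{lemma}\label{product}
Let $A^1,\ldots,A^r$ and $B^1,\ldots,B^r$ have $(K,J)$-layerings. Let $c_{ab}\in[-L,L]$, where $L\ge1$, and put $M=r^2(2J+1)$. Then
\[
Z_j=\sum_{a,b}\ \sum_{l+l'=j}c_{ab}\,A^a_l\otimes B^b_{l'}
\]
is an $(M^{3/2}LK^2,\,2J)$-layering of $Z=\sum_{a,b}c_{ab}A^a\otimes B^b$.
\end{lemma}

\begin{proof}
Both quantities in \eqref{layer} are multiplicative under tensor products. So each of the at most $M$ terms of $Z_j$ satisfies \eqref{layer} with $LK^2$ in place of $K$. Apply the triangle inequality and \eqref{rot}.
\end{proof}

The lemma also covers linear combinations: take every $B^b$ to be the scalar $1$.

Lemma~\ref{product} squares the constant $K$, so iterating it would be exponentially costly. To bring the constant back down, we use the functions
\[
\varphi(x)=\frac{x}{1+x^2},\qquad \psi(x)=x\varphi(x),\qquad
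k(x)=\frac{3x^2}{(1+x^2)(1+4x^2)},\qquad g(x)=xk(x).
\]
Direct computation gives:
\begin{equation}\label{elem}
g(x)=\varphi(x)-\tfrac12\varphi(2x),\qquad |g|\le|\varphi|\le\tfrac12,\qquad
|g|\le3\psi^{3/2},\qquad \psi(x)\le\tfrac12|x|.
\end{equation}
Each of the four functions is a constant plus a linear combination of $(x-z)^{-1}$, where $z\in\{\pm i,\pm i/2\}$. For Hermitian $A,E$ we have
\[
(A+E-z)^{-1}-(A-z)^{-1}=-(A+E-z)^{-1}E\,(A-z)^{-1}.
\]
Therefore, for $u\in\{\varphi,\psi,k,g\}$,
\begin{equation}\label{lip}
\|u(A+E)-u(A)\|\lesssim\|E\|.
\end{equation}

\begin{lemma}\label{perturb}
Let $F\in\{\psi,g\}$, and let $A,R,E$ be Hermitian. Then:
\begin{align}
\|F(A+R)-F(A)\|_1&\lesssim\tr|R|^{2/3},\label{big}\\
\|F(A+E)-F(A)\|_1&\lesssim\|E\|\,(\|A\|_1+\|E\|_1).\label{small}
\end{align}
\end{lemma}

\begin{proof}
Suppose first that $R$ has rank one, with nonzero eigenvalue $\lambda$. Each resolvent difference then has rank at most one, and norm $\lesssim\min\{1,|\lambda|\}\le|\lambda|^{2/3}$. This gives \eqref{big}. For general $R$, add the terms of its spectral decomposition one at a time.

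For \eqref{small}, write $F(x)=xh(x)$, where $h\in\{\varphi,k\}$. Then
\[
F(A+E)-F(A)=(A+E)\bigl(h(A+E)-h(A)\bigr)+E\,h(A).
\]
Bound the first term using \eqref{lip}. For the second, $|h(x)|\lesssim|x|$, so $\|h(A)\|_1\lesssim\|A\|_1$.
\end{proof}

Fix a $(K,J)$-layering of $Z$ and a number $\Lambda\ge1$. For $s>0$, define the \emph{window} at scale $s$:
\[
Z_{(s)}=\sum_{j:\ s/\Lambda\le2^{-j}\le\Lambda s}Z_j .
\]
The next lemma says that the spectrum of $Z$ at scale $s$ is nearly determined by this window.

\begin{lemma}\label{window}
For $F\in\{\psi,g\}$ and all $s>0$,
\[
s\,\bigl\|F(Z/s)-F(Z_{(s)}/s)\bigr\|_1\lesssim K^2J\Lambda^{-1/3}.
\]
\end{lemma}

\begin{proof}
Write $Z/s=A+E+R$. Here $A=Z_{(s)}/s$, the term $E$ collects the layers with $2^{-j}<s/\Lambda$, and $R$ collects those with $2^{-j}>\Lambda s$. Summing geometric series, and using \eqref{layer}--\eqref{rot}, we get:
\[
\|E\|\le\frac{2K}\Lambda,\qquad
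\|A\|_1+\|E\|_1\le\frac{(2J+1)K}{s},\qquad
\tr|R|^{2/3}\lesssim\frac{K^{2/3}\Lambda^{-1/3}}{s}.
\]
Pass from $A$ to $A+E$ by \eqref{small}, and from there to $A+E+R$ by \eqref{big}.
\end{proof}

\begin{proposition}\label{reset}
Let $Z$ act on a space of dimension at most $\Delta$. Suppose that $\|Z\|_1\le1$ and that $Z$ has a $(K,J)$-layering. Let $0<\eta\le1$, and put
\[
J_0=\lceil\log_2(8\Delta/\eta)\rceil,\qquad \Lambda=(CK^2JJ_0/\eta)^3,
\]
where $C$ is a large absolute constant. For $|j|\le J_0$ and $s=2^{-j}$, put
\[
Y_j=s\,g(Z_{(s)}/s).
\]
Then the $Y_j$ form a $(3,J_0)$-layering of an operator $Y$ with $\|Y-Z\|_1\le\eta$. Moreover, $\|Y_j\|_2\le2^{-j/2}$.
\end{proposition}

\begin{proof}
Choose $C$ so that the left side in Lemma~\ref{window} is at most $\eta/(4J_0+2)$. Then $Y$ is within $\eta/2$, in trace norm, of
\[
\sum_{|j|\le J_0}2^{-j}g(2^jZ)=s_+\varphi(Z/s_+)-s_-\varphi(Z/s_-),
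\qquad s_+=2^{J_0},\quad s_-=2^{-J_0-1}.
\]
The sum telescopes by \eqref{elem}. For $|x|\le1$ we have $|x-s_+\varphi(x/s_+)|\le|x|/s_+^2$. So the first term on the right is within $s_+^{-2}\le\eta/4$ of $Z$. The second has trace norm at most $\Delta s_-/2\le\eta/4$. Thus $\|Y-Z\|_1\le\eta$.

Now let $s=2^{-j}$. By \eqref{elem}, $\|Y_j\|\le s/2$. By Lemma~\ref{window} with $F=\psi$,
\[
s\tr\psi(Z_{(s)}/s)\le s\tr\psi(Z/s)+\tfrac12\le\tfrac12\|Z\|_1+\tfrac12\le1.
\]
Since $|g|^{2/3}\le3^{2/3}\psi$, it follows that
\[
\tr|Y_j|^{2/3}\le3^{2/3}s^{2/3}\tr\psi(Z_{(s)}/s)\le3^{2/3}s^{-1/3}.
\]
This is \eqref{layer} with constant $3$. Finally, $\|Y_j\|_2^2\le(s/2)^{4/3}\,3^{2/3}s^{-1/3}\le s$.
\end{proof}

\section{The circuits}\label{s:circuits}

A unitary circuit \emph{encodes} a matrix $A$ if $A$ is the block obtained by fixing designated input qubits and designated output qubits to $|0\rangle$. A vector is regarded as a matrix with one column. The size of a circuit counts its gates and its qubits. We allow arbitrary two-qubit gates; compiling them into a fixed gate set costs a polylogarithmic factor.

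We use three facts from Gily\'en, Su, Low and Wiebe~\cite{GSLW}. In each case the new circuit is computable to accuracy $\delta$ in time polynomial in its size and in $\log(1/\delta)$.
\begin{enumerate}
\item[(Q1)] Adjoints, products and tensor products of encoded matrices can be encoded with one controlled call to each. The same holds for combinations $\sum c_lA_l$ with $\sum|c_l|\le1$.
\item[(Q2)] Let a Hermitian $A$ be encoded, and let $p$ be a real polynomial of degree $m$ with $|p|\le1/2$ on $[-1,1]$. Then $p(A)$ can be encoded with $O(m)$ calls.
\item[(Q3)] Let a vector $v$ be encoded, and let $\Gamma>1$ satisfy $\Gamma\|v\|\le1/2$. Then $\Gamma v$ can be encoded up to error $\delta$ with $O(\Gamma\log(\Gamma/\delta))$ calls.
\end{enumerate}

Write $\vect A=\sum_{x,y}A_{xy}|x\rangle|y\rangle$. Then $\|\vect A\|=\|A\|_2$ and $\vect(BA)=(B\otimes1)\vect A$. Also, $\vect$ respects tensor products, up to the order of the qubits.

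A $(K,J)$-layering is \emph{implemented with size $S$ and error $\delta$} if, for each $j$, we have circuits of size at most $S$ that encode
\[
\frac{Z_j}{K2^{-j}}\qquad\text{and}\qquad\frac{\vect Z_j}{K2^{-j/2}}
\]
up to error $\delta$ in operator norm. Both objects have norm at most $1$, by \eqref{layer} and \eqref{layer2}. The layerings themselves will always be the exact matrices defined in \S\,\ref{s:scales}. In particular, $\delta$ never enters a trace norm estimate.

\begin{lemma}\label{wcirc}
Let a $(K,J)$-layering of $Z$ be implemented with size $S$ and error $\delta\le1/10$. Let $s>0$ and $u\in\{g,k,1-\psi\}$. Then
\[
\tfrac13\,u(Z_{(s)}/s)\qquad\text{and}\qquad\frac{\vect Z_{(s)}}{4K\sqrt{\Lambda s}}
\]
can be encoded up to error $O(K\Lambda\delta)$, with size $S\cdot\poly(K,J,\Lambda,\log(1/\delta))$.
\end{lemma}

\begin{proof}
Over the window, $\sum2^{-j}\le2\Lambda s$ and $\sum2^{-j/2}\le4\sqrt{\Lambda s}$. So (Q1) encodes the stated vector up to error $O(\delta)$. With the same error it encodes
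\[
A=\tau Z_{(s)}/s,\qquad\tau=1/(2K\Lambda).
\]
Averaging the circuit with its adjoint, we may assume that the matrix $A'$ actually encoded is Hermitian.

The function $u(x/\tau)$ has modulus at most $1$ on the real line. It is analytic and $O(1)$ in the strip $|\Im x|\le\tau/4$. Its Chebyshev series, truncated at degree $O(\tau^{-1}\log(1/(\tau\delta)))$, therefore approximates it within $\delta$ on $[-1,1]$. Apply (Q2) to one third of this polynomial. By \eqref{lip}, $u(A'/\tau)$ is within $O(\delta/\tau)$ of $u(A/\tau)=u(Z_{(s)}/s)$.
\end{proof}

\begin{lemma}\label{impl}
Suppose that the input layerings in Lemma~\ref{product}, or in Proposition~\ref{reset}, are implemented with size $S$ and error $\delta<1/P$. Then the output layering can be implemented with size $PS\log^{O(1)}(1/\delta)$ and error $P\delta$. Here $P=\poly(r,L,K,J)$ in the first case, and $P=\poly(K,J,J_0,1/\eta)$ in the second.
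\end{lemma}

\begin{proof}
In Lemma~\ref{product}, each normalized output layer is a combination of tensor products of normalized input layers. The moduli of the coefficients sum to at most $M^{-1/2}\le1$. This holds for the matrices and for the vectors, so (Q1) applies.

In Proposition~\ref{reset}, let $s=2^{-j}$. Lemma~\ref{wcirc} with $u=g$ encodes $Y_j/(3s)$. Next,
\[
\vect Y_j=\bigl(k(Z_{(s)}/s)\otimes1\bigr)\vect Z_{(s)}.
\]
So Lemma~\ref{wcirc} and (Q1) encode $\vect Y_j/(12K\sqrt{\Lambda s})$ up to error $O(K\Lambda\delta)$. Multiplying this vector by $\Gamma=4K\sqrt\Lambda$ gives the required vector $\vect Y_j/(3\sqrt s)$, whose norm is at most $1/3$. Since $\Gamma K\Lambda\delta$ is small, (Q3) applies.
\end{proof}

\begin{lemma}\label{norm}
Let $Z$ act on a space of dimension at most $\Delta$, and let $0<\theta<1/2$. There is $P=\poly(K,J,\log\Delta,1/\theta)$ with the following property. If a $(K,J)$-layering of $Z$ is implemented with size $S$ and error $1/P$, then $\|Z\|_1$ can be estimated to additive error $\theta$, with failure probability at most $\theta$, in time $\poly(P,S)$.
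\end{lemma}

\begin{proof}
Put $B=(2J+1)K\ge\|Z\|_1$ and $m(s)=s\tr\psi(Z/s)$. Since $\int_0^\infty\psi(x/s)\,ds=\pi|x|/2$,
\[
\|Z\|_1=\frac2\pi\int_{-\infty}^\infty m(e^y)\,dy.
\]
We have $m(s)\le\min\{\Delta s,\,B^2/s\}$ and $|sm'(s)|\le m(s)\le B$. Hence, up to error $\theta/2$, the integral is a Riemann sum with polynomially many points in an interval of length $O(\log(\Delta B/\theta))$. It remains to estimate $m(s)$ to inverse polynomial accuracy.

By Lemma~\ref{window}, with polynomial $\Lambda$, we may replace $Z$ by $Z_{(s)}$. Let $v$ be the vector in Lemma~\ref{wcirc}. Since $\psi(x)=x^2(1-\psi(x))$,
\[
s\tr\psi(Z_{(s)}/s)=48K^2\Lambda\;v^*\Bigl(\tfrac13(1-\psi)(Z_{(s)}/s)\otimes1\Bigr)v .
\]
By Lemma~\ref{wcirc} and (Q1), the scalar $v^*(\cdots)v$ is encoded up to error $O(K\Lambda/P)$. Polynomially many Hadamard tests estimate it to the required accuracy.
\end{proof}

\section{Choosing a basis}\label{s:basis}

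Lemma~\ref{norm} has additive error, while the terms of an MPO may cancel almost completely. We therefore work in bases where little cancellation is possible. The following lemma is the barycentric spanner construction of Awerbuch and Kleinberg~\cite{AK}.

\begin{lemma}\label{spanner}
Let $\nu$ be a norm on $\mathbb R^d$ with $\|t\|_2/L\le\nu(t)\le L\|t\|_2$, where $L\ge2$. Let $0<\beta<1$. Suppose that, for $\|t\|_2\le2L$, we can estimate $\nu(t)$ with additive error and failure probability at most $\theta=1/\poly(d,L,1/\beta)$. Then, with $\poly(d,L,1/\beta)$ estimates and as much time, we can find a basis $b_1,\ldots,b_d$ such that, with probability at least $1-\beta$,
\[
\nu(b_a)\le1,\qquad \|t\|_\infty\le4\,\nu\Bigl(\sum_at_ab_a\Bigr)\quad\text{for all }t\in\mathbb R^d.
\]
The $b_a$ have dyadic coordinates of $O(\log(dL))$ bits.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the unit ball of $\nu$. It lies between the Euclidean balls of radii $1/L$ and $L$, and the estimates give an approximate membership oracle for it. By Lee, Sidford and Vempala~\cite{LSV}, a linear functional of unit norm can be maximized over such a body in polynomial time, with error and failure probability $\xi$, using membership queries of accuracy $(\xi/(dL))^{O(1)}$. Take $\xi=1/\poly(d,L,1/\beta)$, multiply the resulting point by $3/4$, and round it. For any linear functional $\ell$, this produces $z\in\mathcal B$ with $\ell(z)\ge\frac12\max_{\mathcal B}\ell$.

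Start with $b_a=2^{-\lceil\log_2L\rceil}e_a$. Let $\ell_a$ be the $a$-th coordinate functional of the current basis, and find $z$ as above for $\ell=\ell_a$. If $\ell_a(z)>2$, replace $b_a$ by $z$. This more than doubles $|\det(b_1,\ldots,b_d)|$, which always lies in $[(2L)^{-d},L^d]$. So after $O(d\log L)$ replacements no index $a$ gives a further one. At that point $\max_{\mathcal B}\ell_a\le4$ for every $a$.
\end{proof}

Call Hermitian matrices $A_1,\ldots,A_d$ \emph{$\kappa$-independent} if $\|t\|_\infty\le\kappa\|\sum_at_aA_a\|_1$ for all real $t$.

\begin{lemma}\label{dual}
If $A_1,\ldots,A_d$ are $\kappa$-independent, then, for all matrices $R_1,\ldots,R_d$ of a common size,
\[
\max_a\|R_a\|_1\le\kappa\,\Bigl\|\sum_bA_b\otimes R_b\Bigr\|_1 .
\]
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, there are Hermitian $O_a$ with $\|O_a\|\le\kappa$ and $\tr(O_aA_b)=\delta_{ab}$. Then $R_a$ is the partial trace of $(O_a\otimes1)\sum_bA_b\otimes R_b$. Partial traces do not increase the trace norm.
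\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

\emph{Normal form.} Replacing $X$ by $|0\rangle\langle1|\otimes X+|1\rangle\langle0|\otimes X^*$ doubles the trace norm, so we may assume that $X$ is Hermitian. Pad with zeros so that all sites have the same dimension $q$, a power of two. Append rank-one projections so that $n$ is a power of two.

Expand each local matrix in a basis $(\sigma_x)$ of Hermitian matrices with entries in $\mathbb Q(i)$. The coefficients of $X$ in the product basis are real. Writing complex numbers as real $2\times2$ matrices, and enlarging $D$ by a constant factor, we get
\[
X=\sum_{x_1,\ldots,x_n}\bigl(M^1_{x_1}\cdots M^n_{x_n}\bigr)_{11}\;\sigma_{x_1}\otimes\cdots\otimes\sigma_{x_n},
\]
where the $M^l_x$ are rational $D\times D$ matrices.

For a dyadic interval $I\subseteq\{1,\ldots,n\}$, define $X_I^{\alpha\beta}$ by the same formula, using the sites of $I$ and the entry $(\alpha,\beta)$. Let $V_I$ be the real span of these Hermitian operators. Its dimension is at most $r=D^2$. If $I'$ and $I''$ are the halves of $I$, then
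\begin{equation}\label{nest}
X_I^{\alpha\beta}=\sum_\omega X_{I'}^{\alpha\omega}\otimes X_{I''}^{\omega\beta},
\qquad\text{so}\qquad V_I\subseteq V_{I'}\otimes V_{I''}.
\end{equation}
If some $V_I$ turns out to be zero, then $X=0$ and we output $0$. Put
\[
\eta=\frac{\eps}{32nr},\qquad\Delta=q^n,\qquad J_0=\lceil\log_2(8\Delta/\eta)\rceil .
\]

\smallskip
\emph{The construction.} We treat the $2n-1$ dyadic intervals in order of increasing length. For each $I$, we produce:
\begin{itemize}
\item a basis $(E_a)$ of $V_I$, and the exact rational coordinates of all $X_I^{\alpha\beta}$ in it;
\item $8$-independent operators $Y_a$ with $\|Y_a\|_1\le2$, each with an implemented $(3,J_0)$-layering.
\end{itemize}
Let $\Phi_I$ be the linear map $E_a\mapsto Y_a$. If $I$ is a single site, let $\Psi_I$ be the identity on $V_I$. Otherwise, let $\Psi_I$ be the restriction of $\Phi_{I'}\otimes\Phi_{I''}$ to $V_I$. We shall choose $(E_a)$ by applying Lemma~\ref{spanner} to
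\[
\nu(E)=\|\Psi_I(E)\|_1 .
\]

Suppose first that $I$ is a single site. Take a rational orthogonal basis of $V_I$ with Hilbert--Schmidt norms in $[1,2]$. In these coordinates the hypotheses of Lemma~\ref{spanner} hold with $L=2\sqrt q$, and $\nu$ can be computed directly. An operator $E\in V_I$ with $\|E\|_1\le1$ has a $(\sqrt q,1)$-layering whose only nonzero layer is $E$, at $j=0$. It can be implemented to any error $\delta$ with size $\poly(q,\log(1/\delta))$.

Now let $I$ have halves $I',I''$, with data $(E'_b,Y'_b)$ and $(E''_{b'},Y''_{b'})$. By \eqref{nest}, every $E\in V_I$ has the form $\sum c_{bb'}E'_b\otimes E''_{b'}$. The arrays $c$ that occur form a rational subspace, which we compute exactly. We have $\Psi_I(E)=\sum c_{bb'}Y'_b\otimes Y''_{b'}$. By Lemma~\ref{dual} and the triangle inequality,
\[
\frac{\|c\|_2}{64r}\le\frac{\|c\|_\infty}{64}\le\nu(E)\le4r\|c\|_2 .
\]
Take a rational orthogonal basis of this subspace with lengths in $[1,2]$. In these coordinates, $\nu$ satisfies the inequalities in Lemma~\ref{spanner} with $L=64r$. At each query point, Lemmas~\ref{product} and~\ref{impl} give an implemented layering of $\Psi_I(E)$ with polynomial constants. Lemma~\ref{norm} then supplies the estimate of $\nu$.

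In both cases, Lemma~\ref{spanner} yields a basis $(E_a)$ for which the operators $Z_a=\Psi_I(E_a)$ are $4$-independent and satisfy $\|Z_a\|_1\le1$. Each $Z_a$ has an implemented layering with polynomial constants. Proposition~\ref{reset} and Lemma~\ref{impl} now give $Y_a$, with an implemented $(3,J_0)$-layering, such that
\begin{equation}\label{close}
\|Y_a-Z_a\|_1\le\eta .
\end{equation}
Then $\|Y_a\|_1\le2$, and
\[
\Bigl\|\sum_at_aY_a\Bigr\|_1\ge\bigl(\tfrac14-r\eta\bigr)\|t\|_\infty\ge\tfrac18\|t\|_\infty .
\]
This completes the step for $I$. Taking $\beta=1/(12n)$ in Lemma~\ref{spanner}, all steps succeed with probability at least $5/6$.

\smallskip
\emph{The error.} Let $\Phi$ be the map $\Phi_I$ for $I=\{1,\ldots,n\}$. We compare $\Phi(X)$ with $X$.

At any stage, the maximal treated intervals and the untreated sites partition $\{1,\ldots,n\}$. By \eqref{nest}, $X$ lies in the tensor product of the corresponding spaces $V_I$. Let $\widetilde X$ be obtained from $X$ by applying $\Phi_I$ on every maximal treated interval. Initially $\widetilde X=X$, and finally $\widetilde X=\Phi(X)$.

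Just before an interval $I$ is treated, $\widetilde X=\sum_aZ_a\otimes R_a$ for some operators $R_a$ on the other sites. Treating $I$ changes this to $\sum_aY_a\otimes R_a$. By Lemma~\ref{dual}, $\|R_a\|_1\le4\|\widetilde X\|_1$. So, by \eqref{close}, the change has trace norm at most $4r\eta\|\widetilde X\|_1$. There are fewer than $2n$ steps, and $8nr\eta=\eps/4$. Hence:
\begin{equation}\label{total}
(1-\eps/4)\|X\|_1\le\|\Phi(X)\|_1\le e^{\eps/4}\|X\|_1 .
\end{equation}

We know the coordinates $t$ of $X$ in the last basis exactly. If $t=0$, output $0$. Otherwise, rescale $X$ so that $\|t\|_\infty=1$. Then $\Phi(X)=\sum_at_aY_a$ has trace norm at least $1/8$. By Lemmas~\ref{product}, \ref{impl} and~\ref{norm}, we can estimate this norm to additive error $\eps/32$, hence to relative error $\eps/4$. Together with \eqref{total}, this gives relative error at most $\eps$. The total failure probability is at most $1/6+1/32<1/3$.

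\smallskip
\emph{The cost.} Every level starts from $(3,J_0)$-layerings, and $J_0=O(n\log q+\log(1/\eta))$. So a single $P=(N/\eps)^{O(1)}$ works in all applications of Lemmas~\ref{impl} and~\ref{norm}, at all levels. There are $1+\log_2n$ levels, and each multiplies the circuit error by at most $P^2$. It therefore suffices to start from $\delta=P^{-O(\log n)}$. Then $\log(1/\delta)$ is polynomial in $P$, and each level multiplies the circuit size by $P^{O(1)}$. All circuits have size $(N/\eps)^{O(\log n)}$, and polynomially many of them are run.

Finally, each level involves a bounded number of exact linear algebra computations per interval, in dimension $\poly(r,q)$. These multiply the bit length of the rational data by at most $P^{O(1)}$ per level. The classical work thus obeys the same bound. \qed

\section{Proof of Theorem~\ref{hard}}\label{s:hard}

We combine a standard clock construction with tensor powers; see Cade and Montanaro~\cite{CM} for related hardness results on Schatten norms.

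Let $U=U_T\cdots U_1$, $T\ge2$, be a circuit on $m$ qubits. We may assume that its gates act on neighbouring qubits and have entries in $\mathbb Q(i)$. Estimating $2^{-m}\Re\tr U$ to inverse polynomial additive error is DQC1-complete~\cite{KL,SJ}. Put
\[
W=\sum_{l=0}^{T-1}|l+1 \bmod T\rangle\langle l|\otimes U_{l+1},\qquad H=\tfrac12(W+W^*).
\]
Then $W$ is unitary, and $H$ is a traceless MPO of bond dimension $O(T)$. Let $\mu$ be the normalized spectral measure of $H$, and let $C_T$ be the Chebyshev polynomial of degree $T$. Since $C_T(H)=\frac12(W^T+W^{-T})$, we have $\int C_T\,d\mu=2^{-m}\Re\tr U$.

On $[-1,1]$, the function $C_T(x)-\frac12\int_{-1}^1C_T''(y)|x-y|\,dy$ is affine, and $\mu$ has mean zero. Therefore
\[
2^{-m}\Re\tr U=a_T+\frac12\int_{-1}^1C_T''(y)f(y)\,dy,
\qquad
f(y)=\frac{\|H-y\|_1}{T2^m},
\]
where $a_T$ is an explicit constant. The function $f$ is $1$-Lipschitz and at most $2$. By Markov's inequality, $|C_T''|,|C_T'''|\le T^6$ on $[-1,1]$. So it suffices to estimate $f$ to inverse polynomial relative error at polynomially many rational points $y\in[-1,1]$.

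For such $y$ and an integer $b\ge1$, put
\[
X=\Bigl(\tfrac12\operatorname{diag}(1,-1)\otimes(H-y)\Bigr)^{\otimes b},\qquad
\rho=\frac{1+X}{\Delta},\qquad\sigma=\frac1\Delta,
\]
where $\Delta=(T2^{m+1})^b$ is the dimension. Since $\|X\|\le1$ and $\tr X=0$, both $\rho$ and $\sigma$ are states, and
\[
\dtr(\rho,\sigma)=\tfrac12\bigl(f(y)/2\bigr)^b .
\]
Placing the $b$ copies one after another, we obtain MPOs for $\rho,\sigma$ of total length $N\le bN_0$, where $N_0$ is polynomial and independent of $b$. The assumed algorithm thus determines $f(y)$ within a factor
\[
2^{N^{1-\gamma}/b}\le2^{N_0b^{-\gamma}} .
\]
A polynomial $b$ makes this factor as close to $1$ as required. Taking medians of repeated runs, all the estimates are correct with high probability. \qed

\end{document}
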